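\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Weak solutions for the Perona-Malik equation on Lipschitz domains: the sharp modulus of continuity of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for the Perona-Malik equation with rough data. On every bounded Lipschitz domain in $\RR^n$, $n\ge2$, we obtain infinitely many global weak solutions, Lipschitz for positive times, for each nonconstant datum with square-Dini mean oscillation. This covers all H\"older data and, in the plane, all $H^1$ data. Earlier results required a smooth datum and a smooth convex domain. For both diffusivities of Perona and Malik the condition is sharp: all data with modulus of continuity $\omega$ admit a weak solution if and only if $\int_0^1\omega(r)^2\,dr/r<\infty$. Existence follows from a gradient estimate for a modified equation and a two-well differential inclusion. Nonexistence follows from an inequality for the distribution of the values of a solution.
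\end{abstract}

\tableofcontents

\section{Introduction}

We ask which initial data admit a weak solution of the Perona-Malik type problem
\begin{equation}\label{PM}
\begin{cases}
u_t=\dv A(Du)&\text{in }\Omega\times(0,T),\\
A(Du)\cdot\mathbf n=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RR^n$ is a bounded Lipschitz domain with outer normal $\mathbf n$, and $A(p)=a(|p|^2)p$. We write $\sigma(s)=a(s^2)s$ and assume throughout that
\begin{equation}\label{hyp}
a\in C([0,\infty))\text{ is positive and of class $C^1$ near $0$},\qquad \lim_{s\to\infty}\sigma(s)=0.
\end{equation}
No monotonicity of $\sigma$ is required. For the negative results we also assume
\begin{equation}\label{E}
E:=\sup_{s\ge0}s\sigma(s)<\infty .
\end{equation}
\textsc{Perona \& Malik} \cite{PM} introduced (\ref{PM}) as a filter for images, with $a(s)=1/(1+s)$ or $a(s)=e^{-s/2}$ up to scaling. Both choices satisfy (\ref{hyp}) and (\ref{E}), and both make the equation backward parabolic where $|Du|>1$.

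Classical solutions are scarce. They exist globally for smooth data with $|Du_0|<1$ on smooth convex domains \cite{KK,KY2}. For $n=1$, global classical solutions do not exist once $|u_0'|$ exceeds $1$ somewhere, by \textsc{Kawohl \& Kutev} \cite{KK} and \textsc{Gobbino} \cite{Go}; see also \textsc{Kichenassamy} \cite{Kich}. For $n\ge2$, \textsc{Ghisi \& Gobbino} \cite{GG} found global classical solutions for special radial data whose gradient crosses the threshold.

Weak solutions of a forward-backward equation were first constructed by \textsc{H\"ollig} \cite{Ho}. For (\ref{PM}) with $n=1$ and smooth nonconstant data, \textsc{Zhang} \cite{Zh} obtained infinitely many Lipschitz solutions by solving a differential inclusion. \textsc{Kim \& Yan} extended this to radial $C^{3,\alpha}$ data on balls \cite{KY1}. They then treated $C^{2,\alpha}$ data with $\partial u_0/\partial\mathbf n=0$ on \emph{convex} $C^{2,\alpha}$ domains, first for $a(s)=1/(1+s)$ \cite{KY2} and afterwards for general profiles with a single maximum \cite{KY3}. Convexity is used there to obtain a gradient maximum principle. To our knowledge these are still the most general existence theorems for (\ref{PM}). Recent work concerns other questions, such as irregular solutions of parabolic systems \cite{GKY} and the fourth order regularization \cite{CFP}.

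We use a wide notion of solution.

\begin{defi}\label{def}
A weak solution of (\ref{PM}) on $[0,T]$ is a function $u\in C([0,T];L^1(\Omega))$ such that $Du\in L^1(\Omega\times(t_0,T))$ for each $t_0\in(0,T)$ and
\begin{equation}\label{weak}
\int_\Omega (u(x,t)-u_0(x))\zeta(x)\,dx=-\int_0^t\!\!\int_\Omega A(Du)\cdot D\zeta\,dxds
\qquad\forall\,\zeta\in C^\infty(\bar\Omega),\ t\in[0,T].
\end{equation}
It is global if this holds for every $T>0$.
\end{defi}

The right side makes sense because $A$ is bounded. Taking $\zeta=1$ shows that mass is conserved. For Lipschitz $u$ the definition agrees with that of \cite{KY2,KY3}. We measure the roughness of $u_0\in L^2(\Omega)$ by its mean oscillation
\[
\omega_0(r):=\sup_{x\in\Omega}\ \inf_{k\in\RR}\Big(r^{-n}\int_{\Omega\cap B_r(x)}|u_0-k|^2\Big)^{1/2}.
\]
Our main results are the following.

\begin{thm}\label{main}
Let $u_0\in L^2(\Omega)$ be nonconstant, with
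\begin{equation}\label{dini}
\int_0^1\omega_0(r)^2\,\frac{dr}{r}<\infty.
\end{equation}
If $n=1$, assume also that $u_0$ is Lipschitz or that $\liminf_{s\to\infty}s\sigma(s)>0$. Then (\ref{PM}) has infinitely many global weak solutions $u\in C([0,\infty);L^2(\Omega))$ with the following properties:
\begin{itemize}
\item[(a)] $u\in W^{1,\infty}(\Omega\times(t_0,\infty))$ for every $t_0>0$.
\item[(b)] If $u_0$ is Lipschitz, then $Du\in L^\infty(\Omega\times(0,\infty))$.
\item[(c)] If $\partial\Omega$ is of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$, $u_0\in W^{2,\infty}(\Omega)$ and $\partial u_0/\partial\mathbf n=0$ on $\partial\Omega$, then $u\in W^{1,\infty}(\Omega\times(0,\infty))$.
\end{itemize}
\end{thm}

By a \emph{modulus} we mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $u_0$ has modulus $\omega$ if $|u_0(x)-u_0(y)|\le\omega(|x-y|)$ for all $x,y\in\Omega$.

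\begin{thm}\label{non}
Let $n\ge1$ and assume (\ref{E}). If $\omega$ is a modulus with $\int_0^1\omega(r)^2\,dr/r=\infty$, then there is $u_0\in W^{1,1}(\Omega)$ with modulus $\omega$ for which (\ref{PM}) has no weak solution on any interval $[0,T]$, $T>0$. There is also no weak solution for any nonconstant $u_0$ that takes finitely many values.
\end{thm}

\begin{cor}\label{cor}
Let $n\ge2$ and assume (\ref{E}).
\begin{itemize}
\item[(i)] Every datum with modulus $\omega$ admits a weak solution if and only if $\int_0^1\omega(r)^2\,dr/r<\infty$.
\item[(ii)] Let $1\le q\le\infty$. Every datum in $W^{1,q}(\Omega)$ admits a global weak solution with property (a) if and only if $q>n$ or $q=n=2$.
\end{itemize}
\end{cor}

For example, a modulus equal to $|\log r|^{-\gamma}$ near $0$ guarantees existence exactly when $\gamma>1/2$. For $a(s)=1/(1+s)$, statement (i) also holds when $n=1$.

We now describe the method. The equation asks for a pair $(u,\beta)$ with $u_t=\dv\beta$ and $(Du,\beta)$ in the graph of $A$. As in \cite{Zh,KY1,KY2,KY3}, we solve a parabolic problem whose flux equals $A$ for small gradients, and then add oscillations where the gradient is not small. Three points are different.

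First, above a tiny threshold our modified flux is $\kappa H(x)p$, where $H$ comes from the Laplacian of a smooth domain through a bi-Lipschitz map. We prove a gradient bound whose constant does not depend on $\kappa$. Thus $\kappa$ can be chosen afterwards, and no gradient maximum principle is needed. The estimate follows the idea of \textsc{Chipot \& Evans} \cite{CE} that only large gradients matter for a Lipschitz bound; see \textsc{B\"ogelein} \cite{Bo} for parabolic results of this kind.

Second, rough data force us to reach states $(p,\beta)$ with $|p|$ very large and $|\beta|$ of order $1/|p|$. This flux may be far larger than $\sigma(|p|)$. For $n\ge2$ such states are reachable for every $\sigma$, because the graph of $A$ contains configurations like those of the two-well problem. We adapt the description of the two-well hull by \textsc{\v Sver\'ak} \cite{Sv} and its approximation from inside by \textsc{M\"uller \& \v Sver\'ak} \cite{MS}. The Baire category method that produces exact solutions is that of \textsc{Dacorogna \& Marcellini} \cite{DM} and \textsc{Kirchheim} \cite{Ki}, in the form used in \cite{KY2,KY3}.

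Third, $\kappa$ depends on time, so that the dissipation $Du\cdot\beta$ stays bounded. Smoothing the datum at the dyadic scale $r$ then takes a time of order $\omega_0(r)^2$, which explains (\ref{dini}). Theorem \ref{non} shows that this cost cannot be avoided under (\ref{E}). Its proof uses the potential of the distribution of $u(\cdot,t)$, a tool from the Skorokhod embedding problem; compare the conditions for embedding in bounded time of \textsc{Ankirchner, Hobson \& Strack} \cite{AHS}.

Let us compare the results with those of Kim and Yan. Part (c) of Theorem \ref{main} removes convexity from the existence theorems of \cite{KY2,KY3}, and parts (a) and (b) remove the smoothness of the domain and of the datum. We do not claim that the solutions inherit symmetries of $u_0$. Nor do we claim the almost maximum principle $\|Du\|_\infty\le\|Du_0\|_\infty+\epsilon$ of \cite{KY1,KY2}; Proposition \ref{dumb} shows that it is false on nonconvex domains. Two questions remain open here. One is the threshold for $n=1$ when $\sigma$ decays faster than $1/s$. The other is whether all data in $W^{1,q}$ with $q>1$ admit weak solutions once (a) is dropped.

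Section \ref{s2} collects preliminaries and states the gradient estimate. Section \ref{s3} sets up the differential inclusion and states a covering theorem and a density theorem. From these we derive Theorem \ref{main} in Section \ref{s4}. Section \ref{s5} contains the negative results and the proof of Corollary \ref{cor}. The gradient estimate is proved in Section \ref{s6}, and the two theorems of Section \ref{s3} in Section \ref{s7}.

\section{Notation and preliminaries}\label{s2}

We write $|S|$ for Lebesgue measure, $\mathbf 1_S$ for the indicator of $S$, and $\fint$ for an average. The operators $D$ and $\dv$ act on the space variables. We put $Q_r(y,\tau)=B_r(y)\times(\tau-r^2,\tau)$ and $Q_r=Q_r(0,0)$. The letter $C$ denotes constants that may change from line to line. By (\ref{hyp}) we can fix $s_*\in(0,1]$ and $0<\mu\le1\le N$ such that
\begin{equation}\label{small}
\mu I\le DA(p)\le NI\qquad\text{for }|p|\le s_*.
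\end{equation}
In particular $\sigma'(s)\ge\mu$ and $\mu\le a(s^2)\le N$ on $[0,s_*]$.

We use the De Giorgi-Nash-Moser estimate in the following form \cite{AS,LSU}. Let $W$ be a weak solution of
\begin{equation}\label{lin}
W_t=\dv(\mathsf a\,DW+g)
\end{equation}
in a cylinder, where $\mathsf a$ is bounded, measurable and uniformly elliptic, and $g$ is bounded. Then a H\"older norm of $W$ on any smaller cylinder is at most $C(\|W\|_{L^2}+\|g\|_{L^\infty})$. This remains true up to a Lipschitz lateral boundary on which the flux vanishes: flatten the boundary by a shear, whose Jacobian is one, and reflect.

\subsection{Points of continuity of the gradient}

\begin{lem}\label{baire}
Let $O\subset\RR^{n+1}$ be bounded and open. Let $\mathcal X$ be a nonempty set of functions on $\RR^{n+1}$ that vanish outside $O$ and have a common Lipschitz constant. If $\mathcal X$ is closed under uniform convergence, then the points of continuity of $D:(\mathcal X,L^\infty)\to L^1$ are dense in $\mathcal X$.
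\end{lem}

\begin{proof}
The map $D$ is a pointwise limit of continuous maps, namely the mollified gradients. On a complete metric space such a limit has a dense set of points of continuity \cite[Chapter 10]{Da}.
\end{proof}

\subsection{Smoothing the domain}

The next construction is that of \textsc{Ball \& Zarnescu} \cite{BZ}. We include a proof with the bounds that we need.

\begin{lem}\label{domain}
There are a bounded $C^{2,\alpha}$ domain $\Omega'$ and a $C^\infty$ diffeomorphism $\Psi:\Omega\to\Omega'$ such that $D\Psi$ and $D\Psi^{-1}$ are bounded.
\end{lem}

\begin{proof}
If $n=1$ or $\partial\Omega\in C^{2,\alpha}$, we take $\Psi$ to be the identity. Otherwise let $d$ be the distance to $\partial\Omega$. Where $Dd$ exists, it points away from the nearest boundary point, and the ball of radius $d$ misses the exterior cone at that point. So in each graph chart the vertical component of $Dd$ is bounded below by a positive constant. A partition of unity gives $Z\in C_c^\infty(\RR^n;\RR^n)$ with $Z\cdot Dd\ge2$ a.e.\ in $\Omega$ near $\partial\Omega$.

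Let $\rho=\sum_i\chi_id_i$, where $\{\chi_i\}$ is a locally finite smooth partition of unity of $\Omega$ and the $d_i$ are mollifications of $d$. We have $D\rho=\sum\chi_iDd_i+\sum(d_i-d)D\chi_i$. If the mollifications are fine enough, then for some $\epsilon>0$
\[
d/2\le\rho\le2d,\qquad |D\rho|\le2,\qquad Z\cdot D\rho\ge1\ \text{ on }\ \Omega^\epsilon:=\{0<\rho<4\epsilon\}.
\]
Hence $\Sigma=\{\rho=\epsilon\}$ is a compact smooth hypersurface transversal to $Z$. Each orbit of $Z$ in $\Omega^\epsilon$ crosses every level $\rho\in(0,4\epsilon)$ once. Let $S_s$ be the flow of $Z$, and write $x\in\Omega^\epsilon$ as $S_s(y)$ along its orbit, with $y\in\Sigma$ and $|s|\le3\epsilon$. Then $\Theta(x)=(y,\rho(x))$ is a diffeomorphism of $\Omega^\epsilon$ onto $\Sigma\times(0,4\epsilon)$.

By compactness and transversality, the derivative of $(y,s)\mapsto S_s(y)$ and its inverse are bounded. The same holds for $(y,s)\mapsto(y,\rho(S_sy))$, whose derivative is bounded and triangular with diagonal entries at least $1$. So $D\Theta$ and $D\Theta^{-1}$ are bounded. Choose a smooth $g$ on $[0,4\epsilon]$ with $g'>0$, $g(0)=\epsilon$ and $g(r)=r$ for $r\ge2\epsilon$. Put $\Psi=\Theta^{-1}\circ(\mathrm{id},g)\circ\Theta$ on $\Omega^\epsilon$ and $\Psi=\mathrm{id}$ elsewhere. This maps $\Omega$ onto $\Omega'=\{\rho>\epsilon\}$.
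\end{proof}

Both domains are Lipschitz, so $\Psi$ is bi-Lipschitz. Define
\[
H:=|\det D\Psi|\,(D\Psi^TD\Psi)^{-1}.
\]
This matrix is symmetric and smooth in $\Omega$, and $\Lambda^{-1}I\le H\le\Lambda I$ for some $\Lambda\ge1$. The change of variables $\Psi$ turns $\int_\Omega HDw\cdot D\zeta$ into the Dirichlet form of $\Omega'$. In the situation of Theorem \ref{main}(c) we have $H=I$.

\subsection{A gradient estimate as building block}

A \emph{majorant} for $u_0$ is a nonincreasing, locally Lipschitz function $G:(0,\infty)\to[1,\infty)$ that is constant on $[1,\infty)$ and satisfies
\[
\omega_0(r)\le rG(r^2)\qquad\forall\,r>0.
\]

\begin{lem}\label{major}
If (\ref{dini}) holds, there is a majorant with $\int_0^1G(\tau)^2d\tau<\infty$. If $u_0$ is Lipschitz, there is a constant majorant.
\end{lem}

\begin{proof}
The second claim is clear. For the first, note that $r^{n/2}\omega_0(r)$ is nondecreasing and bounded by $\|u_0\|_{L^2}$. Put
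\[
G(\tau)^2=1+2^{n+2}\int_{\min\{\sqrt\tau,1\}}^\infty\omega_0(s)^2s^{-3}\,ds .
\]
Since $\omega_0(s)^2\ge2^{-n}\omega_0(r)^2$ for $r\le s\le2r$, this is a majorant. By Fubini's theorem, $\int_0^1G^2=1+2^{n+2}\int_0^\infty\min\{s^2,1\}\,\omega_0(s)^2s^{-3}ds<\infty$.
\end{proof}

\begin{thm}[Gradient estimate]\label{grad}
There is $C_0\ge1$, depending only on $\Omega$ and $\Psi$, with the following property. Let $w\in C([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);H^1(\Omega))$ be a weak solution of
\begin{equation}\label{weq}
w_\tau=\dv(HDw+f),\qquad (HDw+f)\cdot\mathbf n=0,\qquad w(\cdot,0)=u_0,
\end{equation}
where $f$ is measurable and $|f|\le\mathbf 1_{\{|Dw|\le1\}}$. Then $|Dw(x,\tau)|\le C_0G(\tau)$ a.e., for every majorant $G$ of $u_0$.
\end{thm}

The proof is given in Section \ref{s6}.

\section{The differential inclusion and the density theorem}\label{s3}

\subsection{Relaxable sets}

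A \emph{state} is a pair $z=(p,\beta)\in\RR^n\times\RR^n$. A direction $(q,\gamma)$ is \emph{compatible} if there is a unit vector $\nu$ with $q\in\RR\nu$ and $\gamma\cdot\nu=0$. This means $q\cdot\gamma=0$ if $n\ge2$, and $\gamma=0$ if $n=1$. A line or closed segment is compatible if its direction is; single points count as compatible segments.

Let $\UU$ be a bounded open set of states and let $\eta>0$. Put
\[
\UU^0_\eta=\{(p,\beta)\in\UU:|\beta-A(p)|<\eta\}.
\]
Let $\UU_\eta^{j+1}$ be the union of the compatible segments that lie in $\UU$ and have both endpoints in $\UU^j_\eta$. These sets increase with $j$. They are open, since the segments can be translated slightly.

\begin{defi}
The set $\UU$ is relaxable if $\bigcup_j\UU^j_\eta=\UU$ for every $\eta>0$.
\end{defi}

A finite union of relaxable sets is relaxable. The states that we need to reach are described by
\[
\mathcal N_c:=\{(p,\beta):\ |\beta|^2\le c\,p\cdot\beta,\ \ 0<p\cdot\beta\le c\}.
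\]

\begin{thm}[Covering Theorem]\label{cover}
Let $0<R\le\infty$. If $n=1$ and $\liminf_{s\to\infty}s\sigma(s)=0$, assume $R<\infty$. Then the following holds for all sufficiently small $c>0$. For each compact set $\mathcal C\subset\mathcal N_c\cap\{|p|\le R\}$ there is a relaxable set that contains
\[
\big(p,\ \chi A(p)+(1-\chi)\beta\big)\qquad\text{for all }(p,\beta)\in\mathcal C,\ 0\le\chi<1.
\]
\end{thm}

\subsection{The admissible class}

Let $O\subset\RR^{n+1}$ be nonempty, bounded and open. A \emph{wave} in $O$ is a pair $(\vp,\psi)\in C_c^\infty(O;\RR\times\RR^n)$ with $\vp_t=\dv\psi$. Let $\UU$ be relaxable and let $z^*=(p^*,\beta^*):O\to\UU$ be continuous. The admissible class $\PP$ consists of the first components $\vp$ of the waves in $O$ such that
\begin{equation}\label{adm}
\|\vp\|_\infty+\|\vp_t\|_\infty<1,\qquad z^*+(D\vp,\psi)\in\UU\ \text{ everywhere in }O.
\end{equation}
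Let $\PP_\epsilon$ consist of those $\vp\in\PP$ for which $\psi$ can be chosen so that, in addition,
\[
\int_O|\beta^*+\psi-A(p^*+D\vp)|\,dxdt\le\epsilon.
\]

\begin{thm}[Density Theorem]\label{dens}
For every $\epsilon>0$, the set $\PP_\epsilon$ is dense in $\PP$ for uniform convergence.
\end{thm}

Theorems \ref{cover} and \ref{dens} are proved in Section \ref{s7}.

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The modified problem}

Take $G$ from Lemma \ref{major}, constant if $u_0$ is Lipschitz, and let $R=C_0\sup G$. Fix $c\in(0,\mu)$ so small that Theorem \ref{cover} applies and
\begin{equation}\label{csmall}
c<\|Du_0\|_{L^\infty(\Omega)}.
\end{equation}
The right side is read as $\infty$ if $u_0$ is not Lipschitz, and it is positive because $u_0$ is nonconstant. Define the following functions of $\tau>0$:
\[
\kappa=\frac{c}{\Lambda C_0^2G^2},\qquad \delta=\frac{s_*\kappa}{4N\Lambda},\qquad r_*=\delta e^{-1/\delta}.
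\]
If $S$ is symmetric and $\Lambda^{-1}I\le S\le\Lambda I$, then $|\kappa Sp|^2\le\kappa\Lambda\,p\cdot\kappa Sp$ and $p\cdot\kappa Sp\le\kappa\Lambda|p|^2$. Hence
\begin{equation}\label{inN}
(p,\kappa(\tau)Sp)\in\mathcal N_c\qquad\text{for }0<|p|\le C_0G(\tau).
\end{equation}
Choose a smooth $\chi_0:\RR\to[0,1]$ with $0\le\chi_0'\le2$ that vanishes on $(-\infty,0]$ and equals $1$ exactly on $[1,\infty)$. The modified flux is
\[
A^*(x,\tau,p)=\chi A(p)+(1-\chi)\kappa H(x)p,\qquad \chi=\chi_0\big(\delta\log(\delta/|p|)\big).
\]
Thus $\chi=1$ exactly for $|p|\le r_*$, $\chi=0$ for $|p|\ge\delta$, and $|D_p\chi|\le2\delta/|p|$. By (\ref{small}) and $0\le\kappa H\le cI$, we have $|A(p)-\kappa Hp|\le N|p|$ for $|p|\le\delta$. In the formula
\[
D_pA^*=\chi DA+(1-\chi)\kappa H+(A(p)-\kappa Hp)\otimes D_p\chi
\]
the last term therefore has norm at most $2N\delta\le\kappa/(2\Lambda)$. It follows that
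\begin{equation}\label{ell}
\xi\cdot D_pA^*\xi\ge\frac{\kappa}{2\Lambda}|\xi|^2,\qquad |D_pA^*\xi|\le2N|\xi|,\qquad |\kappa^{-1}A^*-Hp|\le\mathbf 1_{\{|p|\le1\}}.
\end{equation}
So $\kappa^{-1}A^*$ is continuous and monotone in $p$, and it differs from $Hp$ by at most $1$. By the theory of monotone operators \cite[Chapter 2]{Li}, the problem $w_\tau=\dv(\kappa^{-1}A^*(x,\tau,Dw))$ with zero flux and datum $u_0$ has a global solution in the class of Theorem \ref{grad}. That theorem and (\ref{ell}) give $|Dw|\le C_0G(\tau)$.

\subsection{The starting pair}

Since $\int_0^1G^2<\infty$, the formula
\[
t=\int_0^\tau\frac{ds}{\kappa(s)}
\]
defines a homeomorphism of $[0,\infty)$. This is where (\ref{dini}) is used. With $\tau=\tau(t)$, put
\[
u^*(x,t)=w(x,\tau),\qquad\beta^*(x,t)=A^*(x,\tau,Du^*(x,t)).
\]
Then $u^*\in C([0,\infty);L^2(\Omega))$ and $|Du^*|\le C_0G(\tau)$. By (\ref{inN}), $|\beta^*|\le\sup\sigma+c$. Moreover,
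\begin{equation}\label{star}
\int_\Omega(u^*(\cdot,t)-u_0)\zeta\,dx=-\int_0^t\!\!\int_\Omega\beta^*\cdot D\zeta\,dxds\qquad\forall\,\zeta\in H^1(\Omega),\ t\ge0.
\end{equation}

\begin{lem}\label{reg}
The functions $Du^*$ and $\beta^*$ are continuous in $\Omega\times(0,\infty)$, and $u^*$ satisfies (a), (b) and (c) of Theorem \ref{main}.
\end{lem}

\begin{proof}
The gradient bounds in (a)--(c) are already known. They bound $u^*$ too, since its mean is constant. Fix $t_0>0$. For $t\ge t_0$ the flux $A^*$ is uniformly elliptic. For bounded $p$ it is Lipschitz in $t$ and locally Lipschitz in $x$.

A spatial difference quotient of $u^*$ is bounded and locally solves an equation (\ref{lin}), with bounds independent of the step. So these quotients are locally equicontinuous. Hence $Du^*$ and $\beta^*$ are continuous.

Next let $W=(u^*(\cdot,t+h)-u^*(\cdot,t))/h$. It solves (\ref{lin}) in $\Omega\times(t_0,\infty)$ with zero flux, again with bounds independent of $h>0$. Put $y(t)=\|W(\cdot,t)\|_{L^2}^2$. Identity (\ref{star}) with $\zeta=W(\cdot,t)$ gives $y\le C\|DW\|_{L^2}$. The energy inequality for (\ref{lin}) gives $y'+C^{-1}\|DW\|_{L^2}^2\le C$. Thus $y'+C^{-1}y^2\le C$, which bounds $y$ on $[2t_0,\infty)$ regardless of $y(t_0)$. The De Giorgi-Nash-Moser estimate now bounds $W$ on $\Omega\times(3t_0,\infty)$. Letting $h\to0$ proves (a).

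In case (c), $A^*$ depends only on $p$ and is parallel to $p$. So $A^*(Du_0)$ is Lipschitz and has zero normal component. Let $m=\|\dv A^*(Du_0)\|_\infty$. Monotonicity gives a comparison principle, by testing with the positive part of a difference. Comparing $u^*$ with $u_0\pm mt$ yields $|u^*(\cdot,h)-u_0|\le mh$. Comparing $u^*(\cdot,t+h)$ with $u^*(\cdot,t)\pm mh$ then yields $|u_t^*|\le m$.
\end{proof}

Consider the open set
\[
O^*=\{(x,t)\in\Omega\times(0,\infty):|Du^*(x,t)|>r_*(\tau(t))\}.
\]
Outside $O^*$ we have $\beta^*=A(Du^*)$. If $O^*$ were empty, then $|Du^*|\le r_*\le c$ for all $t>0$. Letting $t\to0$ would contradict (\ref{csmall}). So $O^*\ne\emptyset$.

For $t_0>0$, consider the states in (\ref{inN}) with $\tau\ge\tau(t_0)$, $r_*(\tau)\le|p|\le C_0G(\tau)$, and $S$ as there. They form a compact subset of $\mathcal N_c$, because $G$ is continuous and eventually constant. Since $\chi<1$ on $O^*$, Theorem \ref{cover} gives a relaxable set containing $(Du^*,\beta^*)$ on all of $O^*\cap\{t\ge t_0\}$. If $G$ is constant, one set serves for all $t_0$. Put
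\[
O_k=O^*\cap\{2^k<t<2^{k+1}\},\qquad k\in\mathbb Z.
\]
We obtain relaxable sets $\UU_k$ such that $(Du^*,\beta^*)$ maps $O_k$ into $\UU_k$. We take them equal for all $k\ge0$, and equal for all $k$ if $u_0$ is Lipschitz.

\subsection{The category argument}

Fix $k$ with $O_k\ne\emptyset$. Form $\PP$ with $O=O_k$, $\UU=\UU_k$ and $z^*=(Du^*,\beta^*)$, and let $\mathcal X$ be its uniform closure. By (\ref{adm}), $|(D\vp,\psi)|\le\operatorname{diam}\UU_k$ for admissible waves, so Lemma \ref{baire} applies. The class $\PP$ is infinite, since for $v\in C_c^\infty(O_k;\RR^n)$ every small multiple of the wave $(\dv v,v_t)$ is admissible. Hence $D$ has infinitely many points of continuity in $\mathcal X$.

Let $\vp_k$ be one of them. By Theorem \ref{dens} there are $\vp^j\in\PP_{1/j}$, with associated fields $\psi^j$, such that $\vp^j\to\vp_k$ uniformly. Then $D\vp^j\to D\vp_k$ in $L^1$. By the definition of $\PP_{1/j}$, the fields $\psi^j$ converge in $L^1$ to
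\[
\psi_k:=\mathbf 1_{O_k}\big(A(Du^*+D\vp_k)-\beta^*\big).
\]
Passing to the limit in $\vp^j_t=\dv\psi^j$, we get
\begin{equation}\label{phik}
\int_\Omega\vp_k(\cdot,t)\zeta\,dx=-\int_0^t\!\!\int_\Omega\psi_k\cdot D\zeta\,dxds\qquad\forall\,\zeta\in C^\infty(\bar\Omega),\ t\ge0.
\end{equation}
If $O_k=\emptyset$, put $\vp_k=0$ and $\psi_k=0$.

\subsection{Completion of the proof}

Let $\vp=\sum_k\vp_k$ and $u=u^*+\vp$. The terms live in disjoint time intervals. Hence $|\vp_t|\le1$, $|\vp|\le\min\{1,t\}$, and $|D\vp|\le\operatorname{diam}\UU_k$ for $2^k<t<2^{k+1}$. With Lemma \ref{reg} and our choice of the sets $\UU_k$, this gives $u\in C([0,\infty);L^2(\Omega))$ and properties (a)--(c).

Outside $O^*$ we have $\vp=0$, and so $D\vp=0$ a.e.\ there. Therefore $\beta^*+\sum_k\psi_k=A(Du)$ a.e.\ in $\Omega\times(0,\infty)$. Adding (\ref{star}) and the identities (\ref{phik}) gives (\ref{weak}). At least one $O_k$ is nonempty, and different choices of $\vp_k$ give different solutions. \qed

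\section{Proof of Theorem \ref{non} and Corollary \ref{cor}}\label{s5}

\subsection{The distribution of values}

For a weak solution $u$ on $[0,T]$, put $\vartheta=Du\cdot A(Du)\ge0$. Under (\ref{E}) we have $\vartheta\le E$.

\begin{lem}\label{chain}
Suppose that $\vartheta$ is bounded. If $\phi\in C^2(\RR)$ has bounded first and second derivatives, then
\[
\int_\Omega\phi(u_0)\,dx-\int_\Omega\phi(u(\cdot,t))\,dx=\int_0^t\!\!\int_\Omega\phi''(u)\,\vartheta\,dxds\qquad\forall\,t\in[0,T].
\]
\end{lem}

\begin{proof}
Since $A$ is bounded, (\ref{weak}) extends to $\zeta\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$. Let $u_h$ and $A_h$ be the averages of $u$ and $A(Du)$ over the time interval $(t,t+h)$. Testing with $\phi'(u_h)$ gives
\[
\frac{d}{dt}\int_\Omega\phi(u_h)=-\int_\Omega\phi''(u_h)\,Du_h\cdot A_h .
\]
Integrate over $(t_0,t)$ with $0<t_0<t<T$, and let $h\to0$. On this interval $Du_h\to Du$ in $L^1$, while $\phi''(u_h)A_h$ is bounded and converges in measure. Finally let $t_0\to0$. The case $t=T$ follows by continuity.
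\end{proof}

Assume (\ref{E}), and define the continuous function
\[
V(y,t)=\int_\Omega\big[(u_0(x)-y)_+-(u(x,t)-y)_+\big]\,dx .
\]
For $\psi\in C_c(\RR)$, Lemma \ref{chain} with $\phi(s)=\int(s-y)_+\psi(y)\,dy$ gives
\begin{equation}\label{V1}
\int_\RR V(y,t)\psi(y)\,dy=\int_0^t\!\!\int_\Omega\psi(u)\,\vartheta\,dxds.
\end{equation}
Thus $V\ge0$, $V$ is nondecreasing in $t$, and $V(\cdot,0)=0$. For $\psi\in C^2_c(\RR)$, the definition of $V$ gives
\begin{equation}\label{V2}
\int_\RR V(y,t)\psi''(y)\,dy=\int_\Omega\psi(u_0)\,dx-\int_\Omega\psi(u(\cdot,t))\,dx.
\end{equation}

We call $k\in\RR$ a \emph{barrier} for $u_0$ if
\[
\int_0^1h\log\frac1{m(h)}\,dh=+\infty,\qquad\text{where }m(h):=|\{x\in\Omega:|u_0(x)-k|<h\}|.
\]
This includes the case where $m(h)=0$ for some $h>0$.

\begin{prop}\label{barrier}
Assume (\ref{E}). If $u_0\in L^1(\Omega)$ is nonconstant and its barriers are dense in $\RR$, then (\ref{PM}) has no weak solution on any interval $[0,T]$.
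\end{prop}

\begin{proof}
Suppose that $u$ is a weak solution. Fix a barrier $k$ and put $v(t)=V(k,t)$.

\underline{Step 1.} We show that there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{growth}
v(t)\le C_1e^{6E(t-s)/h^2}\big(v(s)+hm(h)\big)\qquad\text{for }0\le s\le t\le T,\ h>0.
\end{equation}
Write $m=m(h)$. On $[k-h,k+h]$ the function
\[
\tilde V(y)=V(y,t)+2hm-\int_{\{|u_0-k|<h\}}(u_0-y)_+\,dx
\]
is concave, because the points with $|u_0-k|\ge h$ contribute an affine function to $\int(u_0-y)_+$. Also $0\le V\le\tilde V\le V+2hm$ there. A nonnegative concave function on this interval is at most twice its value at $k$, and on the middle half it is at least half of that value. Hence
\begin{equation}\label{harn}
V(y,t)\le2v(t)+4hm\ \ (|y-k|\le h),\qquad V(y,t)\ge\tfrac12v(t)-2hm\ \ (|y-k|\le\tfrac h2).
\end{equation}
The function $\psi(y)=(1-(y-k)^2/h^2)_+^3$ is of class $C^2$ and satisfies $\psi''\ge-6h^{-2}\psi$. Let $I(t)=\int V(y,t)\psi(y)\,dy$. By (\ref{V1}) and (\ref{V2}),
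\[
I'\le E\int_\Omega\psi(u)=E\int_\Omega\psi(u_0)-E\int_\RR V\psi''\le Em+6Eh^{-2}I.
\]
So $I(t)+h^2m/6\le e^{6E(t-s)/h^2}(I(s)+h^2m/6)$. Estimating $I(s)$ from above and $I(t)$ from below by (\ref{harn}) gives (\ref{growth}).

\underline{Step 2.} We show that $v(T)=0$. Otherwise put $v_i=(4C_1)^{-i}v(T)$, and choose $T=t_0>t_1>\dots>0$ with $v(t_i)=v_i$. If $i\ge1$ and $hm(h)\le v_i$, then (\ref{growth}) on $[t_i,t_{i-1}]$ gives $2\le e^{6E(t_{i-1}-t_i)/h^2}$. This bounds $h^2$, and so
\[
\int_0^12h\,\mathbf 1_{\{hm(h)\le v_i\}}\,dh\le\frac{6E}{\log2}(t_{i-1}-t_i).
\]
For $h\le1$, the number of indices $i\ge1$ with $hm(h)\le v_i$ is at least $\log(v(T)/m(h))/\log(4C_1)-1$. Summing over $i$, we find that $\int_0^1h\log(1/m(h))\,dh<\infty$. This is impossible, since $k$ is a barrier.

\underline{Step 3.} The barriers are dense, so $V(\cdot,T)\equiv0$. By (\ref{V1}), $\vartheta=0$ a.e., and hence $Du=0$ a.e. Thus $u(\cdot,t)$ is constant for a.e.\ $t$. Letting $t\to0$ shows that $u_0$ is constant, a contradiction.
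\end{proof}

\subsection{Proof of Theorem \ref{non}}

If $u_0$ takes finitely many values, then every other real number is a barrier, and Proposition \ref{barrier} applies.

Now let $\int_0^1\omega(r)^2dr/r=\infty$. Let $\{s_j\}_{j\ge1}$ be dense in the interval $J=\{x_1:x\in\Omega\}$, and put
\[
u_0(x)=g(x_1),\qquad g(s)=\sum_{j\ge1}2^{-j-1}\operatorname{sgn}(s-s_j)\,\omega(|s-s_j|).
\]
The $j$th term is increasing and absolutely continuous, and it has modulus $2^{-j}\omega$. So $g$ is strictly increasing and absolutely continuous, with modulus $\omega$. In particular $u_0\in W^{1,1}(\Omega)$.

Since all terms increase, $|g(s)-g(s_j)|\ge2^{-j-1}\omega(|s-s_j|)$. At the level $k=g(s_j)$ we therefore have $m(h)\le C\omega^{-1}(2^{j+1}h)$ for small $h$. By Fubini's theorem,
\[
\int_0^{\omega(1)}h\log\frac1{\omega^{-1}(h)}\,dh=\frac12\int_0^1\omega(r)^2\frac{dr}r=\infty.
\]
So each $g(s_j)$ is a barrier. These levels are dense in $g(J)$, and every level outside $\overline{g(J)}$ is also a barrier. Proposition \ref{barrier} completes the proof. \qed

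\subsection{Proof of Corollary \ref{cor}}

Constant data are stationary. If $u_0$ has modulus $\omega$, then $\omega_0\le C\omega$. So (i) follows from Theorems \ref{main} and \ref{non}.

For (ii), data in $W^{1,q}$ with $q>n$ are H\"older continuous and satisfy (\ref{dini}). Let $q=n=2$, and extend $u_0$ to a function in $H^1(\RR^2)$. Let $F(s)$ be the average over $(0,s)$ of the decreasing rearrangement of $|Du_0|$. The Sobolev-Poincar\'e inequality gives
\[
\omega_0(r)\le Cr^{-1}\sup_x\int_{B_r(x)}|Du_0|\le CrF(\pi r^2).
\]
By Hardy's inequality, $\int_0^\infty\omega_0^2\,dr/r\le C\int_0^\infty F^2ds\le C\|Du_0\|_{L^2}^2$. So Theorem \ref{main} applies.

Conversely, let $u$ be a weak solution with $|u(\cdot,T)|\le M$ for some $T>0$. For $\lambda,\epsilon>0$, the function $\phi(s)=e^{\lambda s}/(1+\epsilon e^{\lambda s})$ satisfies $\phi''\le\lambda^2\phi$. Lemma \ref{chain} gives $\frac d{dt}\int\phi(u)\ge-E\lambda^2\int\phi(u)$. Integrating and letting $\epsilon\to0$, we obtain $\int e^{\lambda u_0}\le|\Omega|e^{\lambda M+E\lambda^2T}$. Optimizing in $\lambda$ yields
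\[
|\{u_0>M+y\}|\le|\Omega|\,e^{-y^2/(4ET)}\qquad\forall\,y>0.
\]
This fails for all $M$ and $T$ if $u_0(x)=\big(\log(2\operatorname{diam}\Omega/|x-x_0|)\big)^{3/5}$ with $x_0\in\Omega$. This function lies in $W^{1,q}(\Omega)$ for all $q<n$, and also for $q=n$ if $n\ge3$. \qed

\subsection{Failure of the almost maximum principle}

Here only (\ref{hyp}) is assumed.

\begin{prop}\label{dumb}
Let $n\ge2$ and $L>0$. There are a smooth bounded domain $\Omega$ and $u_0\in C_c^\infty(\Omega)$ with $\|Du_0\|_\infty=1$ such that no global weak solution satisfies $|Du|\le L$ a.e.
\end{prop}

\begin{proof}
Fix $0\le g\in C_c^\infty(B_1)$ with $\|Dg\|_\infty=1$, and denote its mean over $B_1$ by $4b$. Take unit balls $B^\pm$ at distance $\ell=b/L$ from each other. Let $\Omega$ contain both closed balls and the shortest segment between them, with $|\Omega\setminus(B^+\cup B^-)|\le\epsilon$. Let $u_0$ be a translate of $\pm g$ on $B^\pm$, and zero elsewhere.

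Suppose $|Du|\le L$. Lemma \ref{chain} gives $|u|\le\max g$ and $\int_0^\infty\!\int_\Omega|Du|^2\le C$, with $C$ independent of $\epsilon$. So there is $T$, independent of $\epsilon$, and a time $t\le T$ at which the $L$-Lipschitz function $u(\cdot,t)$ differs on each ball by at most $b$ from its mean over that ball.

Now test (\ref{weak}) with a function equal to $1$ on one ball and $0$ on the other, with gradient at most $C/\ell$. This shows that up to time $T$ the two means change by at most $C\epsilon(1+T/\ell)$. For small $\epsilon$ this is less than $b$. Then $u(\cdot,t)$ varies by at least $4b$ along a segment of length $b/L$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{grad}}\label{s6}

\subsection{A local estimate}

In this subsection, $K\ge1$ and $\alpha\in(0,1)$ are fixed, and constants depend only on $n$, $K$ and $\alpha$. The weight $b=b(y)$ is measurable, with $K^{-1}\le b\le K$. The matrix $h=h(y)$ is symmetric, with $K^{-1}I\le h\le KI$ and $[h]_{C^\alpha}\le K$. Neither depends on time.

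\begin{lem}\label{hom}
If $h$ is constant and $bv_\tau=\dv(hDv)$ in $Q_1$, then
\[
\operatorname*{osc}_{Q_\theta}Dv\le C\theta^{1/2}\|Dv-P\|_{L^2(Q_1)}\qquad\forall\,P\in\RR^n,\ 0<\theta\le\tfrac12.
\]
\end{lem}

\begin{proof}
Subtracting $P\cdot y$, we may assume $P=0$. By mollifying in time, we may assume that $v$ is smooth in $\tau$. All its time derivatives solve the same equation. Let $\zeta$ be a cutoff. Testing with $\zeta^2v_\tau$ bounds $v_\tau$ locally in $L^2$ by $Dv$. Testing the equation of $v_\tau$ with $\zeta^2v_\tau$ bounds $Dv_\tau$ by $v_\tau$. By iteration, $\partial_\tau^{k+1}v$ and $D\partial_\tau^kv$ are bounded in $L^2(Q_{3/4})$ by $C_k\|Dv\|_{L^2(Q_1)}$ for all $k\ge0$. Hence they are also bounded in $L^2(B_{3/4})$ at each time.

At a fixed time, apply the interior $W^{2,q}$ estimate and the Sobolev embedding to the equations $\dv(hD\partial^k_\tau v)=b\,\partial_\tau^{k+1}v$. After finitely many steps, $Dv$ and $Dv_\tau$ are bounded in $C^{1/2}(B_{1/2})$ by $C\|Dv\|_{L^2(Q_1)}$, uniformly for $\tau\in(-\frac14,0)$. The claim follows.
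\end{proof}

\begin{lem}\label{local}
Let $w\in L^2(-1,0;H^1(B_1))$ solve $bw_\tau=\dv(hDw+f)$ in $Q_1$, where $|f|\le K\mathbf 1_{\{|Dw|\le K\}}$. Then $|Dw|\le C(1+\|Dw\|_{L^2(Q_1)})$ a.e.\ in $Q_{1/2}$.
\end{lem}

\begin{proof}
Fix $(y_0,\tau_0)\in Q_{1/2}$. In this proof the cylinders $Q_r$, $r\le\frac12$, are centered at this point. Put
\[
P(r)=\fint_{Q_r}Dw,\qquad \EE(r)^2=\fint_{Q_r}|Dw-P(r)|^2,\qquad F(r)^2=\fint_{Q_r}|f|^2 .
\]
With $h_0=h(y_0)$, let $g$ solve $bg_\tau-\dv(h_0Dg)=\dv((h-h_0)Dw+f)$ in $Q_r$ with zero data on the parabolic boundary. The energy estimate gives
\[
\Big(\fint_{Q_r}|Dg|^2\Big)^{1/2}\le C\big[r^\alpha(\EE(r)+|P(r)|)+F(r)\big].
\]
Lemma \ref{hom}, rescaled, applies to $w-g$. For a fixed small $\theta\in(0,\frac12)$ we obtain
\[
\EE(\theta r)\le\tfrac18\EE(r)+C_2\big[r^\alpha(\EE(r)+|P(r)|)+F(r)\big].
\]
We always have $F(r)\le K$. Let $L=(8C_2+2)K$. If $|P(r)|>L$, then $|Dw-P(r)|\ge L/2$ wherever $f\ne0$. In that case $F(r)\le2K\EE(r)/L$, so $C_2F(r)\le\EE(r)/4$.

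Take $r_0\le\frac12$ with $C_2r_0^\alpha\le\frac18$. Write $r_j=\theta^jr_0$, $P_j=P(r_j)$ and $\EE_j=\EE(r_j)$. Then
\begin{equation}\label{iter}
\EE_{j+1}\le\tfrac12\EE_j+C\big(r_j^\alpha|P_j|+\mathbf 1_{\{|P_j|\le L\}}\big),\qquad |P_{j+1}-P_j|\le C\EE_j,
\end{equation}
with $C$ independent of $r_0$. Fix $J$ and let $M=\max_{j\le J}|P_j|$. By (\ref{iter}), $\EE_j\le\EE_0+C(1+r_0^\alpha M)$ for $j\le J$.

Given $k\le J$, let $i\le k$ be the last index with $|P_i|\le L$, or let $i=0$ if there is none. When we sum (\ref{iter}) over $i\le j<k$, the indicator appears at most once. Hence $\sum_{j=i}^k\EE_j\le2\EE_i+C(1+r_0^\alpha M)$, and
\[
|P_k|\le|P_i|+C\sum_{j=i}^k\EE_j\le C\big(1+|P_0|+\EE_0+r_0^\alpha M\big).
\]
Take the maximum over $k$, and fix $r_0$ so small that the last term can be absorbed. This gives $\sup_j|P_j|\le C(1+\|Dw\|_{L^2})$. Finally, $P_j\to Dw(y_0,\tau_0)$ for a.e.\ $(y_0,\tau_0)$ by Lebesgue's differentiation theorem.
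\end{proof}

\subsection{Passage to the boundary}

Let $w$ be as in Theorem \ref{grad}. From now on, constants depend only on $\Omega$ and $\Psi$. On $\Omega'$ the function $\tilde w=w\circ\Psi^{-1}$ solves
\[
b\tilde w_\tau=\dv(D\tilde w+\tilde f),\qquad b=|\det D\Psi^{-1}|,\qquad|\tilde f|\le C\mathbf 1_{\{|D\tilde w|\le C\}},
\]
with zero flux. Near a point of $\partial\Omega'$, use the coordinates $(y',y_n)\mapsto\xi(y')+y_n\nu(y')$, where $\xi$ parametrizes $\partial\Omega'$ and $\nu$ is the inner normal. They are of class $C^{1,\alpha}$. They turn the identity matrix into a $C^\alpha$ matrix $h$ with $h_{in}=0$ for $i<n$.

Reflect across $y_n=0$, oddly for the last component of the transformed field $\tilde f$ and evenly for everything else. The reflected matrix is still $C^\alpha$, and the reflected function solves an equation as in Lemma \ref{local}. The hypotheses of that lemma are preserved by the scaling $w\mapsto\rho^{-1}w(\rho y,\rho^2\tau)$ for $\rho\le1$.

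Covering $\bar\Omega'$ by finitely many charts, we obtain $\rho_0\in(0,1)$ with the following property. If $x_0\in\Omega$, $0<\rho\le\rho_0$ and $\tau_0\ge\rho^2$, then
\begin{equation}\label{loc}
|Dw|^2\le C+\frac{C}{\rho^{n+2}}\int_{\tau_0-\rho^2}^{\tau_0}\int_{\Omega\cap B_{C\rho}(x_0)}|Dw|^2
\end{equation}
a.e.\ in $(\Omega\cap B_{\rho/C}(x_0))\times(\tau_0-\rho^2/4,\tau_0)$.

\subsection{Completion of the proof}

First let $\tau_0=\varrho^2\le1$. Let $k$ be the mean of $u_0$ over $\Omega\cap B_\varrho(x_0)$, a set of measure at least $\varrho^n/C$. For $r\ge\varrho$ we have $\omega_0(r)\le rG(\tau_0)$. Comparing $k$ with the mean over $\Omega\cap B_r(x_0)$ gives
\[
\int_{\Omega\cap B_r(x_0)}|u_0-k|^2\le C(r/\varrho)^nr^{n+2}G(\tau_0)^2.
\]
Let $\gamma(x)=e^{-|x-x_0|/\varrho}$. Summing over dyadic annuli yields $\int_\Omega|u_0-k|^2\gamma\le C\varrho^{n+2}G(\tau_0)^2$. Now test (\ref{weq}) with $(w-k)\gamma$. Since $|D\gamma|\le\gamma/\varrho$ and $|f|\le1$,
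\[
\frac d{d\tau}\int_\Omega|w-k|^2\gamma+\frac1\Lambda\int_\Omega|Dw|^2\gamma\le\frac C{\varrho^2}\int_\Omega|w-k|^2\gamma+C\varrho^n.
\]
By Gronwall's inequality, $\int_0^{\tau_0}\!\int_\Omega|Dw|^2\gamma\le C\varrho^{n+2}G(\tau_0)^2$. So (\ref{loc}) with $\rho=\rho_0\varrho$ gives $|Dw|\le CG(\tau_0)$ on the corresponding cylinder.

Next let $\tau_0\ge1$, and let $k$ be the mean of $u_0$ over $\Omega$. It is also the mean of $w(\cdot,\tau)$ for every $\tau$. The majorant property at $r=1+\operatorname{diam}\Omega$ gives $\|u_0-k\|_{L^2}\le CG(1)$. Testing with $w-k$ gives
\[
\frac d{d\tau}\|w-k\|_{L^2}^2+\Lambda^{-1}\|Dw\|_{L^2}^2\le C.
\]
By Poincar\'e's inequality, $\|w(\cdot,\tau)-k\|_{L^2}\le CG(1)$ for all $\tau$. Therefore $\int_{\tau_0-1}^{\tau_0}\|Dw\|_{L^2}^2\le CG(1)^2$. So (\ref{loc}) with $\rho=\rho_0$ again gives $|Dw|\le CG(\tau_0)$.

These cylinders cover $\Omega\times(0,\infty)$, and $G(\tau_0)\le G(\tau)$ for $\tau\le\tau_0$. The theorem follows. \qed

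\section{Proof of Theorems \ref{cover} and \ref{dens}}\label{s7}

\subsection{Two wells}

In this subsection $n\ge2$. For $z=(p,\beta)$ write $\Pi(z)=p\cdot\beta$. A line is compatible exactly when $\Pi$ is affine along it. Suppose that
\begin{equation}\label{pair}
0<s_1<s_2,\qquad\sigma_1>\sigma_2>0,\qquad e_1:=s_1\sigma_1\ne e_2:=s_2\sigma_2,
\end{equation}
and consider the \emph{wells} $W_i=\{(s_i\xi,\sigma_i\xi):|\xi|=1\}$. Each state determines $X,Y\in\RR^n$ and $\lambda\in\RR$ through
\[
p=s_1X+s_2Y,\qquad\beta=\sigma_1X+\sigma_2Y,\qquad\Pi(z)=\lambda e_1+(1-\lambda)e_2.
\]
With $m=s_1\sigma_2+s_2\sigma_1$, the last relation reads
\begin{equation}\label{quad}
e_1|X|^2+mX\cdot Y+e_2|Y|^2=\lambda e_1+(1-\lambda)e_2 .
\end{equation}
Note that
\begin{equation}\label{m}
m-e_1-e_2=(s_2-s_1)(\sigma_1-\sigma_2)>0.
\end{equation}
Define the bounded open set
\[
U(W_1,W_2)=\{z:|X|<\lambda,\ |Y|<1-\lambda\}.
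\]
Since $X$, $Y$ and $\lambda$ are affine along compatible lines, this set contains every compatible segment whose endpoints it contains.

\begin{lem}\label{lam}
Every point of $U(W_1,W_2)$ is obtained from $W_1\cup W_2$ by three successive steps of adding compatible segments between points already obtained.
\end{lem}

\begin{proof}
\underline{Case 1:} $|X|=\lambda$ and $|Y|=1-\lambda$. Then $z=\lambda z_1+(1-\lambda)z_2$ with $z_i\in W_i$. If $\lambda\in\{0,1\}$, then $z$ lies in a well. Otherwise we use
\[
\Pi(z)=\lambda e_1+(1-\lambda)e_2-\lambda(1-\lambda)\Pi(z_1-z_2).
\]
By the definition of $\lambda$, this gives $\Pi(z_1-z_2)=0$. So one step suffices.

\underline{Case 2:} $|X|=\lambda$ and $|Y|<1-\lambda$. By (\ref{quad}), $\lambda=0$ would force $|Y|=1$. Hence $0<\lambda<1$. Write $X=\lambda\xi$, keep the unit vector $\xi$ fixed, and let $(\lambda,Y)$ vary. Then (\ref{quad}) becomes
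\[
e_2\Big|Y+\frac{m\lambda}{2e_2}\xi\Big|^2=\Big(\frac{m^2}{4e_2}-e_1\Big)\lambda^2+(e_1-e_2)\lambda+e_2 .
\]
The right side has discriminant $(e_1+e_2)^2-m^2$, which is negative by (\ref{m}). After an affine change of variables, the equation is therefore $|Z|^2=1+l^2$, where $Z\in\RR^n$ and $l$ is a nonconstant affine function of $\lambda$.

Let $(l_0,Z_0)$ correspond to $z$. Since $n\ge2$ and $|l_0|<|Z_0|$, there is a unit vector $v$ with $v\cdot Z_0=l_0$. The whole line $(l_0+s,Z_0+sv)$, $s\in\RR$, satisfies the equation. Along it $\lambda$, and hence $\Pi$, is affine, so the corresponding line of states is compatible. On this line $|Y|\ge1-\lambda$ both at $\lambda=1$ and at $\lambda=0$. Thus $z$ lies on a compatible segment with endpoints as in Case 1.

The case $|X|<\lambda$, $|Y|=1-\lambda$ is symmetric, since we used only $m>e_1+e_2$.

\underline{Case 3:} $z\in U(W_1,W_2)$. Any compatible line through $z$ leaves this bounded set in both directions, at points covered by the previous cases.
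\end{proof}

\begin{lem}\label{relax}
If (\ref{pair}) holds with $\sigma_i=\sigma(s_i)$, then $U=U(W_1,W_2)$ is relaxable.
\end{lem}

\begin{proof}
For $0<\lambda<1$, define $\rho>0$ by
\[
\rho^2=\frac{\lambda e_1+(1-\lambda)e_2}{\lambda e_1+(1-\lambda)e_2+\lambda(1-\lambda)(m-e_1-e_2)}.
\]
By (\ref{m}), $\rho<1$. The states with $X=\rho\lambda\xi$, $Y=\rho(1-\lambda)\xi$ and $|\xi|=1$ satisfy (\ref{quad}). So they form a well $W^\lambda$ contained in $U$. This well tends to $W_1$ as $\lambda\to1$ and to $W_2$ as $\lambda\to0$.

Let $z\in U$ and $\eta>0$. For small $\epsilon$, the pair $W^{1-\epsilon},W^\epsilon$ satisfies (\ref{pair}). Both wells lie in $U^0_\eta$, since $W_1$ and $W_2$ lie in the graph of $A$. Also $z\in U(W^{1-\epsilon},W^\epsilon)$, since the defining inequalities are strict and depend continuously on the wells. Apply Lemma \ref{lam} to this pair. At each step the endpoints lie in $U$, and therefore so do the segments. Hence $z\in U^3_\eta$.
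\end{proof}

\subsection{Proof of Theorem \ref{cover}}

Let $n\ge2$, and write $e(s)=s\sigma(s)$. This function increases strictly on $[0,s_*]$. Take $c<\min\{\mu,e(s_*)\}$. If $\limsup_{s\to\infty}e(s)>0$, take $c$ smaller than this number too.

Let $z=(p,\beta)\in\mathcal N_c$. There is $s_0\in(0,s_*)$ with $e(s_0)=\Pi(z)$, and
\[
\sigma(s_0)^2=a(s_0^2)\Pi(z)\ge\mu\Pi(z)>|\beta|^2 .
\]
By the choice of $c$, we can let $s_2\to\infty$ along a sequence on which $e(s_2)\ne\Pi(z)$. Put $L=|p|+s_*$ and $\lambda=1-L/s_2$. Since $(1-\lambda)e(s_2)=L\sigma(s_2)\to0$, for large $s_2$ the equation
\[
\lambda e(s_1)+(1-\lambda)e(s_2)=\Pi(z)
\]
has a solution $s_1\in(0,s_*)$, and $s_1\to s_0$. Necessarily $e(s_1)\ne e(s_2)$. So (\ref{pair}) holds with $\sigma_i=\sigma(s_i)$ for large $s_2$. The coordinates of $z$ satisfy
\[
X=\frac{s_2\beta-\sigma_2p}{s_2\sigma_1-s_1\sigma_2}\to\frac\beta{\sigma(s_0)},\qquad s_2Y=p-s_1X\to p-\frac{s_0\beta}{\sigma(s_0)}.
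\]
The first limit has norm less than $1$, and the second has norm less than $L$. Thus $|X|<\lambda$ and $|Y|<1-\lambda$ for large $s_2$. By Lemma \ref{relax}, $z$ lies in a relaxable set.

By compactness, $\mathcal C$ lies in a single relaxable set $\UU$. Let
\[
\UU'=\{(p,\chi A(p)+(1-\chi)\beta):(p,\beta)\in\UU,\ 0\le\chi<1\}.
\]
This set is bounded and contains $\UU$. It is open, being a union of images of $\UU$ under homeomorphisms of $\RR^{2n}$. Each of its points lies on a segment in $\UU'$ along which $p$ is constant, with one endpoint in $\UU$ and the other as close to the graph of $A$ as we wish. Such segments are compatible. So $\UU'$ is relaxable, as required.

Now let $n=1$. On $\mathcal N_c$ we have $p\beta>0$ and $|\beta|\le c\min\{|p|,1/|p|\}$. For small $c$, our hypothesis gives $|\beta|<\sigma(|p|)$ on $\mathcal N_c\cap\{|p|\le R\}$. Choose $S>\max_{\mathcal C}|p|$ with $\sigma(S)<\min_{\mathcal C}|\beta|$. The bounded open set
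\[
\{(p,\beta):p\beta>0,\ |p|<S,\ \sigma(S)<|\beta|<\sigma(|p|)\}
\]
contains all the required states. Each component of each of its horizontal sections has both endpoints on the graph of $A$. So it is relaxable. \qed

\subsection{Auxiliary waves}

\begin{lem}\label{wave}
Let $(q,\gamma)$ be compatible, $s_-<0<s_+$ and $\epsilon>0$, and let $Q\subset\RR^{n+1}$ be an open cube. There is a wave $(\vp,\psi)$ in $Q$ with $|\vp|+|\vp_t|<\epsilon$ such that $(D\vp,\psi)$ stays within $\epsilon$ of the segment $[s_-,s_+](q,\gamma)$, and is within $\epsilon$ of one of its endpoints outside a set of measure $\epsilon|Q|$.
\end{lem}

\begin{proof}
Let $\nu$ be a unit vector with $q\in\RR\nu$ and $\gamma\cdot\nu=0$. Choose a smooth periodic $g$ with $s_-\le g''\le s_+$, such that $g''\in\{s_-,s_+\}$ outside a set of density less than $\epsilon/3$. Choose $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ outside a set of measure $\epsilon|Q|/3$. Put $f=k^{-2}\zeta(x,t)\,g(kx\cdot\nu)$ and
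\[
\vp=q\cdot Df,\qquad\psi=f_t\,q+(\partial_\nu^2f)\,\gamma-(\gamma\cdot D\partial_\nu f)\,\nu .
\]
The last two terms of $\psi$ have divergences that cancel, so $\vp_t=\dv\psi$. As $k\to\infty$ we have, uniformly,
\[
|\vp|+|\vp_t|=O(1/k),\qquad(D\vp,\psi)=\zeta\,g''(kx\cdot\nu)\,(q,\gamma)+O(1/k).
\]
It remains to take $k$ large.
\end{proof}

\subsection{Proof of Theorem \ref{dens}}

We first prove the following claim. \emph{Let $O$ be bounded and open, let $z:O\to\UU$ be continuous, and let $\eta,\epsilon'>0$. Then there is a wave in $O$ with $|\vp|+|\vp_t|<\epsilon'$ such that $z+(D\vp,\psi)$ lies in $\UU$ everywhere, and in $\UU^0_\eta$ outside a set of measure $\epsilon'$.}

Since $\UU$ is relaxable, the open sets $z^{-1}(\UU^j_\eta)$ increase to $O$. So it suffices to treat the case $z(O)\subset\UU^j_\eta$, which we do by induction on $j$. For $j=0$ the zero wave works.

Let $j\ge1$. The value of $z$ at any point of $O$ lies on a compatible segment in $\UU$ with endpoints in the open set $\UU_\eta^{j-1}$. On every sufficiently small cube centered at that point, $z$ is nearly constant. Lemma \ref{wave} then provides a wave in the cube, with $|\vp|+|\vp_t|<\epsilon'/2$, after whose addition the state lies in $\UU$, and lies in $\UU^{j-1}_\eta$ outside an arbitrarily small fraction of the cube. If the value is itself an endpoint, the zero wave does this.

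By Vitali's covering theorem, finitely many disjoint cubes of this kind cover $O$ up to an arbitrarily small measure. Adding their waves gives a continuous $z':O\to\UU$ such that the open set $O'=\{z'\in\UU_\eta^{j-1}\}$ satisfies $|O\setminus O'|<\epsilon'/2$. The inductive hypothesis on $O'$, with $\epsilon'/2$ in place of $\epsilon'$, proves the claim.

Now let $\vp^0\in\PP$, with associated field $\psi^0$. Apply the claim to $z=z^*+(D\vp^0,\psi^0)$, and add the resulting wave to $(\vp^0,\psi^0)$. For small $\epsilon'$ the sum satisfies (\ref{adm}), and its first component is within $\epsilon'$ of $\vp^0$. The integral in the definition of $\PP_\epsilon$ is at most $\eta|O|+\epsilon'\sup_{\UU}|\beta-A(p)|$. This is at most $\epsilon$ when $\eta$ and $\epsilon'$ are small. \qed

\end{document}
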